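# Optimal Hong-Ou-Mandel interference between independent filtered all fiber photon sources

Claude

*Autonomous unpublished manuscript*

Photon pairs from dispersion-shifted fiber are purified by spectral filters at the cost of heralding efficiency. With Gaussian pumps and filters, the efficiency left for the two photons vanishes as the purity approaches one. We optimize over all pump and filter shapes in the regime of flat phase matching. Exactly pure photons can be heralded with 50% efficiency in both arms, and no design does better. At purity $1-\varepsilon$, the best symmetric efficiency is $\frac12+(1+o(1))\sqrt{\varepsilon\ln(1/\varepsilon)/8}$. We then include multi-pair emission and self- and cross-phase modulation to all orders. At raw Hong-Ou-Mandel visibility $V\to1$, the largest four-fold coincidence probability is $(1+o(1))(1-V)^2/512$ times the detection efficiencies, whereas the Gaussian design scales as $(1-V)^3$. Explicit pumps are given, including one that occupies three adjacent wavelength channels. All results are analytical.

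Hong-Ou-Mandel (HOM) interference [1] between photons from separate sources underlies teleportation, entanglement swapping and multi-photon state preparation. Sources based on spontaneous four-wave mixing in dispersion-shifted fiber (DSF) suit these tasks because they connect directly to telecom components. Takesue interfered two such sources [2]. Zhou et al. used two 300 m DSFs with 100 GHz dense wavelength division multiplexing (DWDM) filters and measured a visibility of 53.2%, or 82.9% after background subtraction [3]. They also optimized the pump width in a Gaussian model. Patel et al. reported 76.4% with telecom fiber [4]. Li et al. reshaped the phase matching with a three-stage nonlinear interferometer and reached 81%, with heralding efficiencies near 91% [5].

The simplest source remains a single fiber followed by two filters. Its limitation is the trade-off between purity and heralding efficiency [6,7]. Meyer-Scott et al. solved this trade-off for Gaussian spectra and asked which filter shape is optimal [6]. Thomas et al. found that flat-top filters outperform Gaussian ones [8], and Lo et al. compared changes of pump and filter bandwidth experimentally [9]. These studies vary the widths of prescribed shapes. To our knowledge, neither the efficiency available at unit purity nor the best rate at a given raw visibility has been determined over arbitrary shapes.

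In this work, we determine the first exactly and the second asymptotically. We begin with the state generated in the DSF and the optimal condition for pure photons. We then find the sharp trade-off near unit purity, and finally treat HOM interference between two sources at arbitrary gain.

We first describe the source. An undepleted pump with envelope $A(t)$ crosses a lossless fiber of length $L$ and Kerr coefficient $\gamma$. The signal and idler bands are well separated from the pump, and dispersion across them is neglected. The signal obeys $\partial_z\hat a_s=2i\gamma|A|^2\hat a_s+i\gamma A^2e^{2i\gamma|A|^2z}\hat a_i^\dagger$, and the idler obeys the same equation with $s$ and $i$ exchanged. With $\phi=\gamma L|A|^2$ and $\theta=\arg A$, the standard solution [10] is

$$\hat a_s\to\mu\hat a_s+\nu\hat a_i^\dagger,\qquad \mu=(1+i\phi)e^{i\phi},\qquad \nu=i\phi e^{i(\phi+2\theta)}. \tag{1}$$

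Let $x,y$ be the signal and idler frequency offsets. Behind filters with amplitude transmissions $F_s,F_i$, the joint spectral amplitude $\langle\hat a_s(x)\hat a_i(y)\rangle$ is

$$K(x,y)=F_s(x)F_i(y)\,\alpha(x+y),\qquad \alpha(s)=\int\mu\nu\,e^{2\pi ist}dt. \tag{2}$$

The modulus $|\mu\nu|=\phi\sqrt{1+\phi^2}$ increases with $\phi$, and $\theta$ is free. A suitable pump therefore produces any prescribed $\alpha$, with self- and cross-phase modulation compensated.

Write $T_j=|F_j|^2\le1$, and let $B_j=\int T_j<\infty$ be the filter bandwidths. The true coincidences per pulse are $C=\iint|K|^2$, and the mean photon numbers are $n_j=B_j\int\phi^2dt$. At low gain $\int\phi^2dt=\|\alpha\|^2$, where $\|\cdot\|$ is the $L^2$ norm. The filter heralding efficiencies of Ref. [6] are then

$$\eta_s=\frac{C}{B_i\|\alpha\|^2},\qquad \eta_i=\frac{C}{B_s\|\alpha\|^2},\qquad \eta=\sqrt{\eta_s\eta_i}. \tag{3}$$

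Let $g_1\ge g_2\ge\dots$ be the normalized Schmidt weights of $K$. The purity is $P=\sum g_n^2$. Setting $\delta=1-g_1$, we have $\delta\le1-P$ and $2\delta(1-\delta)\le1-P\le2\delta$.

For Gaussian pumps and filters with flat phase matching, the formulas of Ref. [6] read $P^2=1-1/(ab)$ and $\eta^2=\sqrt{(a-1)(b-1)}/(ab-1)$. Here $a,b>1$ are their width parameters in units of the pump term. Since $(a-1)(b-1)\le(\sqrt{ab}-1)^2$,

$$\eta^2\le\frac{\sqrt{1-P^2}}{1+\sqrt{1-P^2}}\qquad\text{(Gaussian shapes)}. \tag{4}$$

This allows $\eta=0.35$ at $P=0.99$, $\eta=0.21$ at $P=0.999$, and zero in the pure limit. General shapes behave differently.

**Theorem 1.** *Exactly pure pairs with efficiencies $\eta_s,\eta_i>0$ exist if and only if $\eta_s+\eta_i\le1$. More generally, if $\kappa=[\delta/(2-2\delta)]^{1/3}<2/3$, then every $\alpha\in L^2$ and every pair of filters satisfy*

$$\eta_s+\eta_i\le\frac{1+2\kappa^3}{(1-3\kappa/2)^2}. \tag{5}$$

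*Proof.* Take rectangular filters. Let $\alpha$ be constant on the interval of length $B_s+B_i$ swept out by $x+y$, and zero elsewhere. Then $K$ is a product, so $P=1$, and $\eta_{s,i}=B_{s,i}/(B_s+B_i)$. Attenuation gives all smaller efficiencies.

For the bound, we average the transport proof of the Brunn-Minkowski and Prékopa-Leindler inequalities [11] over a family of paths. Replacing $\alpha$ and $F_j$ by their moduli preserves the efficiencies and cannot increase $\delta$, so we take them nonnegative. Scale $\alpha$ so that the largest singular value of $K$ is one. The leading Schmidt modes can be chosen as $\sqrt{T_s}\,u$ and $\sqrt{T_i}\,v$, with $u,v\ge0$ and

$$u(x)=\int T_i(y)v(y)\alpha(x+y)\,dy,\qquad v(y)=\int T_s(x)u(x)\alpha(x+y)\,dx. \tag{6}$$

These formulas define $u,v$ on the whole line. We have $\int T_su^2=\int T_iv^2=1$, $C=1+2\kappa^3$, and

$$\iint T_sT_i(\alpha-uv)^2=\frac{\delta}{1-\delta}=2\kappa^3. \tag{7}$$

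Let $x(p)$ and $y(q)$, for $0<p,q<1$, be the quantile functions of the probability densities $T_su^2$ and $T_iv^2$. Regard $u$, $v$ and $r=\alpha(x+y)/(uv)$ as functions of $p,q$. Then

$$\int u^{-2}dp\le B_s,\qquad \int v^{-2}dq\le B_i,\qquad \iint(r-1)^2dp\,dq\le2\kappa^3 .$$

Because $T_s\le1$, the increment of $x(p)$ over any interval is at least the integral of $u^{-2}dp$ over it. The same holds for $y$ and $v$. Along a path $q=p+h$, the increasing function $x+y$ therefore maps the measure $(u^{-2}+v^{-2})dp$ to one dominated by Lebesgue measure. Hence $\|\alpha\|^2\ge\int r^2(u^2+v^2)dp$ on every such path.

Average over $|h|<\kappa$, and write $[\,\cdot\,]=(2\kappa)^{-1}\iint_{|p-q|<\kappa}(\cdot)\,dp\,dq$. The Cauchy-Schwarz inequality gives

$$\|\alpha\|^2\ge[r^2u^2]+[r^2v^2]\ge[r]^2\Big(\frac1{B_s}+\frac1{B_i}\Big). \tag{8}$$

Also $[1]=1-\kappa/2$ and $[(r-1)^2]\le\kappa^2$, so $[r]\ge1-3\kappa/2$. Together with Eq. (3), this proves Eq. (5). When $\delta=0$, use a strip of arbitrary width and let the width tend to zero. ∎

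The optimal condition for pure photons is thus a two-photon pump spectrum that is flat over the sum of the passbands and zero outside it. Its sharp edges make the pulse energy diverge logarithmically. With $B_s=B_i=B$, adding linear edges of width $bB$ gives finite energy, keeps $P=1$ at every gain, and yields $\eta=3/(6+2b)$.

At low gain the pump can also be strictly band-limited. There $\alpha\propto E*E$, where $E$ is the pump spectrum. Choose integers $N\ge M\ge2$, and let $E$ be a staircase with $N$ steps of width $w$. Its heights are the first $N$ Taylor coefficients of $(1+\zeta+\dots+\zeta^{M-1})^{1/2}$, a device that goes back to Landau [12].

The function $E*E$ linearly interpolates the coefficients of the squared, truncated series. The first $M$ of these equal one, so $E*E$ is flat on an interval of length $(M-1)w$. Two rectangular filters of width $(M-1)w/2$ give $P=1$. The series converges absolutely, being a finite product of series $(1-\zeta_j\zeta)^{1/2}$ with $|\zeta_j|=1$. As $N\to\infty$, $E*E$ therefore tends to a trapezoid, and $\eta\to(3M-3)/(6M-2)$, which approaches $1/2$ for large $M$.

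For $M=N=3$, the pump fills three adjacent channels, in phase, with amplitudes $1:\frac12:\frac38$. The signal and idler each use one channel of the same width. The interpolated values are $1,1,1,\frac38,\frac9{64}$, which gives $P=1$ and $\eta=0.343$.

We next ask how much efficiency is gained by giving up a little purity.

**Theorem 2.** *The supremum of $\eta$ over all $\alpha\in L^2$ and all filters with $P\ge1-\varepsilon$ is*

$$\eta^*(\varepsilon)=\frac12+(1+o(1))\sqrt{\frac{\varepsilon\ln(1/\varepsilon)}{8}}\qquad(\varepsilon\to0). \tag{9}$$

The proof uses two tools. The first is the continuous form of Pollard's inequality [13], proved as Theorem 1.1 of Ref. [14]. On a circle of length $\ell$, functions $T,T'$ with values in $[0,1]$ and integrals $B,B'$ satisfy

$$\int\min(T*T',t)\ge t\min(B+B'-t,\ell),\qquad 0\le t\le\min(B,B'). \tag{10}$$

Ref. [14] states this for indicator functions. The general case follows by approximating $T$, and then $T'$, weakly by indicators with the same integral. Taking $\ell$ large covers compactly supported functions on the line.

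The second tool says that nearly separable functions of $x+y$ are nearly linear. Write $\|f\|_T^2=\int Tf^2$.

**Lemma.** *There is an absolute constant $c_0$ with the following property. Let $T,T'$ take values in $[0,1]$, vanish outside $[-0.1,1.1]$, and be sufficiently close to $1_{[0,1]}$ in $L^1$. For any bounded $f_1,f_2,f_3$, there are $k,c,c'$ such that*

$$\|f_1-kx-c\|_T^2+\|f_2-ky-c'\|_{T'}^2\le c_0\iint TT'\,\big(f_3(x+y)-f_1(x)-f_2(y)\big)^2. \tag{11}$$

*Proof.* Suppose not. Subtracting the best affine pair and normalizing gives a sequence with the following properties: $T,T'\to1_{[0,1]}$, the double integral tends to zero, and $(f_1,f_2)$ has norm one and is orthogonal to every pair $(kx+c,ky+c')$.

The convolution $T*T'$ converges uniformly to $\Delta(s)=\max(0,\min(s,2-s))$. Thus $f_3$ is bounded in $L^2$ on compact subintervals of $(0,2)$, and a subsequence converges weakly there.

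Average $f_3(x+y)-f_2(y)$ with weight $T'$, over $y\in[\frac12,1]$ if $x\le\frac12$ and over $y\in[0,\frac12]$ otherwise. This average differs from $f_1$ by $o(1)$ in $\|\cdot\|_T$. It samples $f_3$ only on $[0.4,1.6]$, so it is uniformly bounded and converges pointwise along a subsequence. Hence $f_1$ converges strongly to a bounded function, and so does $f_2$.

The limiting pair has norm one on $[0,1]$ and is orthogonal to the affine pairs. Testing against smooth functions supported inside the unit square shows that the limits satisfy $f_3(x+y)=f_1(x)+f_2(y)$. Applying $\partial_x-\partial_y$ gives $f_1'(x)=f_2'(y)$ as distributions. The limiting pair is therefore affine with a common slope, a contradiction. ∎

*Proof of Theorem 2.* For attainability, take $T_s=T_i=1_{[0,1]}$ and $\alpha=\Delta/(\Delta+\tau)$ with $\tau$ small. Integration gives

$$\|\alpha\|^2=2-4\tau\ln\tfrac1\tau+O(\tau),\qquad C=1-O(\tau),\qquad \int\Delta(\alpha-1)^2=2\tau^2\ln\tfrac1\tau+O(\tau^2).$$

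The last integral is the squared distance of $K$ from a product, so it bounds $\delta C$. Thus $1-P\le(4+o(1))\tau^2\ln(1/\tau)$, while $\eta=\frac12+(1+o(1))\tau\ln(1/\tau)$. Eliminating $\tau$ gives the lower bound in Eq. (9).

For the upper bound, consider any sequence of designs with $\eta\ge\frac12$ and $0<\delta\to0$, normalized as in Theorem 1. The case $\delta=0$ is already settled. Since $\delta\le(\frac12+o(1))\varepsilon$, it suffices to prove

$$\eta\le\tfrac12+(\tfrac12+o(1))\sqrt{\delta\ln(1/\delta)}. \tag{12}$$

Rescale frequency so that $B_sB_i=1$. Then $\eta_s+\eta_i=\eta(B_s+B_i)$, and Theorem 1 forces $B_s,B_i\to1$, $\eta\to\frac12$ and $\|\alpha\|^2\to2$. Put $W=T_s*T_i$.

*Step 1: the filters become rectangular.* By Eq. (8),

$$[(ru-u^{-1})^2]+[(rv-v^{-1})^2]\le\|\alpha\|^2-4[r]+B_s+B_i\to0 .$$

Also $[(r-1)^2]\to0$, and both marginals of the strip measure have density at least $\frac12$. So $u\to1$ in measure with respect to $dp$. Then $\int T_su=\int u^{-1}dp\ge1-o(1)$, which gives $\|u-1\|_{T_s}\to0$. The same holds for $v$, and Eq. (7) yields $\int W(\alpha-1)^2\to0$.

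Let $\Sigma$ be the set where $\alpha$ exceeds a threshold that tends slowly to one from below. Then $|\Sigma|\le2+o(1)$ and $\int_{\Sigma^c}W\to0$.

We now adapt Ruzsa's folding argument [15]. By Markov's inequality, there are points $x_0<x_1$ that enclose all but $o(1)$ of the mass of $T_s$ and satisfy

$$\int T_i(y)\,1_{\Sigma^c}(x_j+y)\,dy\to0,\qquad j=0,1 .$$

Choose $y_0<y_1$ likewise. After translation and, if needed, exchange of the arms, we have $x_0=y_0=0$ and $\ell=x_1\ge y_1$.

Fold the line onto a circle of length $\ell$. The points covered at least twice by $\Sigma$ have measure at least $1-o(1)$. This is because $y$ and $y+\ell$ both lie in $\Sigma$ for all but $o(1)$ of the mass of $T_i$ in $[0,y_1)$.

Next, restrict the filters to $[0,x_1)$ and $[0,y_1)$. Their circular convolution has integral $o(1)$ over the points not covered by $\Sigma$. By Eq. (10), with $t\to0$ slowly, the covered points have measure at least $\min(2,\ell)-o(1)$. Adding the two contributions gives

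$$2+o(1)\ge|\Sigma|\ge1+\min(2,\ell)-o(1).$$

So $\ell\le1+o(1)$, and both filters converge to $1_{[0,1]}$ in $L^1$.

It follows that $W\to\Delta$ uniformly. Then $\alpha\to1$ in $L^2$ on compact subintervals of $(0,2)$, and $\|\alpha\|^2\to2$ implies $\alpha\to1_{[0,2]}$ in $L^2(\mathbb R)$. Define $H(x)=\int T_i(y)\alpha(x+y)^2dy$. Using Eq. (6), we see that $u$, $v$ and $H$ converge uniformly to the trapezoid $\Lambda$ that equals one on $[0,1]$ and falls linearly to zero at $-1$ and $2$.

*Step 2: distant parts of the filters do not help.* Fix $0<\rho\le0.1$ and let $J=[-\rho,1+\rho]$. The constants in $O(\cdot)$ below do not depend on $\rho$.

Outside $J$, either $\Lambda\le\frac14$ or $\frac14<\Lambda\le1-\rho$. In the first case $H\le\frac13$ eventually. In the second, $H\le2$ and $H-u^2\ge\rho/5$ eventually. Since $H\ge u^2$ everywhere and $\int T_s(H-u^2)=\delta/(1-\delta)$, the second set has $T_s$-mass $O(\delta/\rho)$. The idler is treated in the same way.

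Now set both filters to zero outside $J$, removing a total mass $m=o(1)$. This lowers $C$ by at most $m/3+O(\delta/\rho)$, and it lowers $\sqrt{B_sB_i}$ by $(\frac12+o(1))m$. Hence $\eta$ falls by at most $O(\delta/\rho)$. From here on, $T_j,B_j,W,C$ refer to the trimmed filters. We keep $u$ and $v$, and the left side of Eq. (7) can only decrease.

*Step 3: the modes are nearly exponential.* On $J$, both $u$ and $v$ eventually lie in $[0.8,1.1]$. Clipping $\alpha$ to $[\frac12,2]$ therefore does not increase $|\alpha-uv|$. Apply the Lemma to $\ln u$, $\ln v$ and the logarithm of the clipped $\alpha$. Because $u,v\to1$ uniformly on $[0,1]$, the resulting $k,c,c'$ tend to zero. With $u_0=e^{kx+c}$ and $v_0=e^{ky+c'}$, we obtain

$$\|u-u_0\|_{T_s}+\|v-v_0\|_{T_i}=O(\sqrt\delta). \tag{13}$$

The product $u_0v_0=\alpha_0(x+y)$ depends only on $x+y$, and $\alpha_0\to1$ uniformly on $[-1,3]$. Equations (7) and (13) also give $\int W\alpha_0^2=C+O(\sqrt\delta)$.

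*Step 4: the sharp estimate.* Put

$$\tau=\sqrt{\frac{\delta}{\ln(1/\delta)}},\qquad \psi=\frac{W}{W+\tau},\qquad \chi=\frac{\alpha_0}{W+\tau},\qquad Z=\int W\chi^2 .$$

Expanding $\int(\alpha-\alpha_0\psi)^2\ge0$ gives

$$\|\alpha\|^2\ge\int\alpha_0^2(2\psi-\psi^2)+2\iint T_sT_i(\alpha-\alpha_0)\chi. \tag{14}$$

In the double integral, write $\alpha-\alpha_0=(\alpha-uv)+(u-u_0)v+u_0(v-v_0)$. By Cauchy-Schwarz, the first term contributes at most $(1+o(1))\sqrt{\delta Z}$ in modulus.

For the second term, split the range of $y$. If $y\in[2\rho,1-2\rho]$, then $x+y\in[\rho,2-\rho]$ and $W\ge\rho/2$, so this part is $O(\sqrt\delta/\rho)$. The remaining $y$ have mass at most $6\rho$ and contribute $O(\sqrt{\rho\delta Z})$. The third term is estimated in the same way.

Now use $2\lambda\sqrt{\delta Z}\le\tau Z+\lambda^2\delta/\tau$ with $\lambda=1+O(\sqrt\rho)$, together with $\tau Z=\int\alpha_0^2\psi(1-\psi)$. Equation (14) becomes

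$$\|\alpha\|^2\ge\int\alpha_0^2\psi-\big(1+O(\sqrt\rho)\big)\frac\delta\tau-O(\sqrt\delta/\rho). \tag{15}$$

It remains to bound $\int\alpha_0^2\psi$. We have

$$\frac{W}{W+\tau}=\int_0^\infty\min(W,t)\,\frac{2\tau\,dt}{(t+\tau)^3}.$$

On the line, Eq. (10) is an equality for rectangular filters. For $t$ above the smaller mass, $\int\min(W,t)$ depends only on the two masses. So rectangular filters minimize $\int\psi$ among filters of given masses $m_1\le m_2$, and the minimum is

$$m_1+m_2-2\tau\ln(1+m_1/\tau)-\frac{(m_2-m_1)\tau}{m_1+\tau}.$$

If $m_2\le2m_1\le4$, this is at least $m_1+m_2-D$, where $D=2\tau\ln(1+2/\tau)+\tau$.

Let $X(p),Y(p)$ be the quantile functions of $T_s/B_s$ and $T_i/B_i$. Apply the last bound to the parts of the filters above $X(p)$ and $Y(p)$. Their convolution is at most $W$ and vanishes below $X(p)+Y(p)$. Hence, for every $\sigma$,

$$\int_\sigma^\infty\psi\ge(B_s+B_i)\,\big|\{p:X(p)+Y(p)>\sigma\}\big|-D. \tag{16}$$

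By reflection we may assume $k\ge0$. On $[-1,3]$, the function $\alpha_0^2$ is then a positive mixture of the steps $1_{s>\sigma}$, with total weight $1+o(1)$. Integrating Eq. (16) against this mixture gives

$$\int\alpha_0^2\psi\ge(B_s+B_i)\int_0^1u_0(X)^2v_0(Y)^2dp-(1+o(1))D .$$

Both factors in the last integral are nondecreasing in $p$. By Chebyshev's integral inequality, the integral is at least $\int W\alpha_0^2/(B_sB_i)$.

Finally, $D$ and $\delta/\tau$ both equal $(1+o(1))\sqrt{\delta\ln(1/\delta)}$, and $C(1/B_s+1/B_i)\ge2\eta\|\alpha\|^2$. Equation (15) therefore yields

$$(2\eta-1)\|\alpha\|^2\le\big(2+O(\sqrt\rho)+o(1)\big)\sqrt{\delta\ln(1/\delta)} .$$

Since $\|\alpha\|^2\to2$ and $\rho$ is arbitrary, Eq. (12) follows. ∎

We now turn to HOM interference in the arrangement of Ref. [3]. The signals of two identical, independent sources meet at a balanced coupler with outputs $c,d$, and the idlers serve as heralds. The detectors have low efficiency and do not resolve the pulse. The four-fold probability per pulse is then the product of the four detection efficiencies and

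$$Q=\langle\hat N_{i1}\hat N_{i2}\hat N_c\hat N_d\rangle .$$

Let $Q_0$ and $Q_\infty$ be its values at zero and large delay. The raw visibility, with nothing subtracted, is $V=1-Q_0/Q_\infty$.

The state is Gaussian, so all moments follow from Wick's theorem, as in earlier multimode treatments [4,16]. Let $R(x,x')=\langle\hat a_s^\dagger(x')\hat a_s(x)\rangle$ behind the filter, so that $\operatorname{Tr}R=n_s$. For one source,

$$\Gamma(x,x'):=\langle\hat N_i\,\hat a_s^\dagger(x')\hat a_s(x)\rangle=(n_iR+KK^\dagger)(x,x'),$$

$$G:=\langle\hat N_i\hat N_s(\hat N_s-1)\rangle=n_i(n_s^2+\operatorname{Tr}R^2)+2n_sC+2\operatorname{Tr}(KK^\dagger R).$$

The coupler gives $2Q_\infty=n_iG+(\operatorname{Tr}\Gamma)^2$ and $2Q_0=2Q_\infty-\operatorname{Tr}\Gamma^2$. Introduce the ratio $z=n_sn_i/C$ of accidental to true coincidences, and set

$$\xi=\frac{2n_i\operatorname{Tr}(KK^\dagger R)+n_i^2\operatorname{Tr}R^2}{C^2},\qquad 0\le\xi\le2z+z^2 .$$

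At every gain,

$$Q_\infty=\frac{C^2}2(1+4z+2z^2+\xi),\qquad V=\frac{P+\xi}{1+4z+2z^2+\xi}. \tag{17}$$

These formulas remain valid when independent thermal noise is added to either arm, provided $R$, $n_s$ and $n_i$ include it.

**Theorem 3.** *Let $Q^*(V)$ be the supremum of $Q_\infty$ over all pumps, filters and gains with raw visibility at least $V$. Then*

$$Q^*(V)\ge\frac{\big(\sqrt{2+2/V}-2\big)^2}{128}\quad(0<V<1),\qquad Q^*(V)=(1+o(1))\frac{(1-V)^2}{512}\quad(V\to1). \tag{18}$$

*The asymptotic upper bound also holds with added thermal noise.*

*Proof.* Use the flat spectrum of Theorem 1 with equal bandwidths $B$, realized at finite gain through Eq. (2). Then $P=1$ and $n_s=n_i\le B\|\alpha\|^2=2C$, so $z\le4C$. Equation (17) gives a visibility of at least $(1+16C+32C^2)^{-1}$, and $Q_\infty\ge C^2/2$. Solving for $C$ proves the first inequality, whose right side is $(1+o(1))(1-V)^2/512$. Finite-energy pumps approach this value as the edge width $b$ tends to zero.

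For the converse, Eq. (17) implies

$$1-V\ge\frac{1-P+4z+2z^2}{1+6z+3z^2}.$$

So $V\to1$ forces $z\to0$, $P\to1$ and $z\le(1+o(1))(1-V)/4$.

The local gain $\phi(t)$ need not be small, so we compare with an auxiliary amplitude. Let $\alpha_1$ be the Fourier transform of $\nu\mu/|\mu|$, and let $K_1$ be the corresponding filtered kernel. Then $\|\alpha_1\|^2=\int\phi^2dt$, and at every frequency

$$|\alpha-\alpha_1|\le\int\phi\big(\sqrt{1+\phi^2}-1\big)dt\le\int\phi^2dt .$$

With or without noise, $n_j\ge B_j\int\phi^2dt$. Therefore

$$\|K-K_1\|\le\sqrt{B_sB_i}\int\phi^2dt\le\sqrt{n_sn_i}=\sqrt{zC}.$$

It follows that $\|K_1\|^2=(1+o(1))C$ and that the purity of $K_1$ tends to one. Theorem 1, applied to $\alpha_1$, now gives

$$C\le(\tfrac12+o(1))\sqrt{B_sB_i}\,\|\alpha_1\|^2\le(\tfrac12+o(1))\sqrt{zC}.$$

Hence $C\le(1+o(1))(1-V)/16$, and Eq. (17) completes the proof. ∎

For comparison, consider the lowest-order Gaussian model. There $C=z\eta^2$ and $1-V\simeq\varepsilon+4z$, and Eq. (4) gives $\eta^2\lesssim\sqrt{2\varepsilon}$. The best choice is $\varepsilon=(1-V)/3$, which yields $Q_\infty\simeq(1-V)^3/108$. The ratio of the two leading terms is about 20 at $V=0.99$ and grows without bound as $V\to1$. An ideal single-mode source, with $\eta=1$, gives $(1-V)^2/32$. The shaped pump thus recovers the ideal scaling, with a fixed loss of a factor of 16.

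Several points about the scope of these results deserve comment. Firstly, flat phase matching describes a DSF near its zero-dispersion wavelength. There the signal and idler walk off from the pump by the same delay $\beta_3\Omega^2L/2$, where $\Omega$ is their angular detuning. For typical values $\beta_3=0.1$ ps³/km, $\Omega/2\pi=0.8$ THz and $L=300$ m, this is about 0.4 ps, compared with 10 ps for an inverse bandwidth of 100 GHz. At low gain a common walk-off only modifies $\alpha(x+y)$, so Theorems 1 and 2 still apply. The purity condition of Ref. [3] requires walk-offs of opposite sign, which our construction does not need.

Secondly, the upper bounds do not apply to sources with engineered phase matching. The interferometer of Ref. [5], for example, exceeds 50% efficiency by changing the form of Eq. (2).

Thirdly, attaining Eq. (18) assumes that Raman photons and dark counts are negligible. Raman photons increase $z$ in Eq. (17), and they must be suppressed separately. The exactly phase-compensated pump also has spectral tails. Fejér smoothing of a bounded, finite-energy $A$ removes these tails while changing $\mu\nu$ and $\phi$ arbitrarily little in $L^2$, at the price of a larger detuning between the pump and the filters.

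Finally, Eq. (9) is an asymptotic statement. The exact trade-off at moderate purity remains open, and the proposed pumps have not been tested experimentally.

In conclusion, a single DSF followed by two rectangular filters can deliver exactly pure photons with 50% heralding efficiency in each arm, and this value is optimal over all pumps and filters. We have also determined the leading gain from a small impurity, which answers the filter-shape question of Ref. [6] in the high-purity limit for flat phase matching. For two independent sources, pump shaping changes the four-fold rate at raw visibility $V$ from order $(1-V)^3$ to the optimal $(1-V)^2/512$.
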